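\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\id}{\mathrm{id}}

\title[The complexity of Thom's isotopy theorem]{Thom's isotopy theorem has triply exponential complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\C^n$ be an affine variety and $f:X\to\C^m$, $m\le n$, a polynomial map, both defined in degree at most $d$. Over any box avoiding the set $K(f)$ of stratified generalized critical values, we construct a semialgebraic trivialization of $f$ of complexity at most $2^{d^{n^{O(n)}}}$. This is a case of an effective isotopy lemma for Whitney stratified semialgebraic sets. We then show that three exponentials are necessary: there are examples in which every semialgebraic homeomorphism between two suitable fibres over $\C\setminus K(f)$ has complexity at least $2^{d^{2^{cn}}}$, where $c>0$ is an absolute constant.
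\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

By Ehresmann's theorem a proper submersion is a fibre bundle, and Thom's first isotopy lemma \cite{Thom,Mather} extends this to Whitney stratified sets. A polynomial map $f:X\to\C^m$ on a singular affine variety is usually not proper. Dinh and Jelonek \cite{DJ} proved that it is nevertheless locally trivial outside the \textbf{set $K(f)$ of stratified generalized critical values}, and that both the stratification and $K(f)$ can be computed. For smooth $X$ see \cite{Rabier,KOS,JK}. The hypotheses of the isotopy theorem are therefore effective. This paper is about its conclusion: can the trivialization be written down, and how complicated must it be?

The classical proofs, and that of \cite{DJ}, integrate vector fields and so leave the algebraic category. Two semialgebraic substitutes are known. The first is Hardt's theorem \cite{Hardt}. Its trivializations have doubly exponential complexity, polynomial in the degree when the dimension is fixed. But they exist only over the pieces of an auxiliary partition of the target, whose walls need not lie in $K(f)$.

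The second is the semialgebraic isotopy lemma of Coste and Shiota \cite{CS92,CS95}; see also \cite{Shiota}. It needs no partition, and the complexity of the trivialization is bounded by a function of the complexity of the data. As far as we know, no explicit form of such a function has been given, nor any lower bound that is superpolynomial in the degree. Neighbouring statements are known to be ineffective. There is no recursive bound for a homeomorphism between two semialgebraically homeomorphic sets \cite{ABB}, or for the trivialization in the semialgebraic $h$-cobordism theorem \cite{Demdah}.

We show that the complexity of the isotopy theorem is triply exponential. Let $X\subset\C^n$ and $f:X\to\C^m$, $m\le n$, be defined in degree at most $d$. The main results are the following.

\begin{itemize}
\item Over every box in $\C^m\setminus K(f)$, the map $f$ has a stratum-preserving semialgebraic trivialization of complexity at most $2^{d^{n^{O(n)}}}$. Any two fibres over $\C^m\setminus K(f)$ are related by a homeomorphism with the same bound (Corollary \ref{Complex}). These are cases of an effective covering homotopy theorem for real semialgebraic sets (Theorem \ref{NonProper}).
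\item Three exponentials are necessary. For $d\ge4$ and large $n$ there is $f:X\to\C$ with the following property. Outside any finite subset of $\C$ there are two points such that \emph{every} semialgebraic homeomorphism between their fibres has complexity at least $2^{d^{2^{cn}}}$ (Theorem \ref{Lower}).
\item If the trivialization is given by a sequence of algebraic instructions instead of by its graph, doubly exponential size is sufficient and necessary (Corollaries \ref{Complex} and \ref{Sharp}).
\end{itemize}

In particular, in fixed large dimension the complexity is exponential in a power of $d$, whereas quantifier elimination, stratification and Hardt triviality are polynomial in $d$. A gap remains between $2^{cn}$ and $n^{O(n)}$ in the top exponent. Our trivializations are homeomorphisms, and we do not claim that they are smooth on the strata. The varieties used for the lower bound are reducible.

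The upper bound does not rely on \cite{CS95}, although it shares the use of Hardt's theorem and of tubes in place of flows. It also borrows the slicing functions of Hurewicz and Steenrod \cite{HS} and the doubling of a stratified set along a tube, as in \cite{Verona}. The lower bound combines the repeated self-composition trick of Davenport and Heintz \cite{DH} with the expansion of a Latt\`es map \cite{Lattes} and the monodromy of the Legendre family.

Section \ref{Tools} fixes the measures of complexity and proves a covering homotopy statement for maps with a connection. Section \ref{ProperSection} constructs connections for proper stratified submersions. Section \ref{NonProperSection} treats non-proper maps. Section \ref{LowerSection} contains the lower bound.

Throughout, $\|\cdot\|$ is the Euclidean norm, $\C^n$ is identified with $\R^{2n}$, and closures are taken in the Euclidean topology. The fibre of a map $f:X\to M$ over $a$ is written $X_a$. All constants implied by $O(\cdot)$ are absolute.

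\section{Effective semialgebraic triviality}\label{Tools}

\subsection{Preliminaries}

Let $D\ge2$. A semialgebraic set has \textbf{complexity} at most $D$ if it is a Boolean combination of sign conditions on at most $D$ real polynomials of degree at most $D$. The coefficients are arbitrary. The complexity of a map is that of its graph. We use three standard results, for at most $D$ polynomials of degree at most $D$ in $v\ge2$ variables \cite[Chapters 14, 11 and 7]{BPR}.

\begin{itemize}
\item[(QE)] A formula in these polynomials with $\omega\ge1$ blocks of quantifiers defines a set of complexity at most $D^{v^{O(\omega)}}$.
\item[(CD)] There is an adapted cylindrical decomposition of $\R^v$ in which the number of cells and their complexity are at most $D^{2^{O(v)}}$.
\item[(CC)] The sets on which all the polynomials have prescribed signs have, in total, at most $D^{O(v)}$ connected components.
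\end{itemize}

In Sections \ref{Tools}--\ref{NonProperSection} all sets and maps are semialgebraic and lie in spaces of dimension $O(N)$, where $N\ge2$. An \textbf{elementary operation} defines a new set from given ones by a formula with $O(1)$ blocks of quantifiers and $N^{O(1)}$ variables. By (QE) it replaces a bound $D$ by $D^{N^{O(1)}}$. Taking closures, interiors, distance functions, tangent spaces, differentials and critical loci is elementary. When the data have complexity at most $D$, we call a number \textbf{small} if it is at most $D^{N^{O(N)}}$. Thus $O(N)$ successive elementary operations yield sets of small complexity.

A \textbf{program of size $P$} is a list of at most $P$ instructions. Each instruction applies a function of $O(N)$ variables, of complexity at most $P$ and not necessarily continuous, to some input coordinates and results of earlier instructions. The program computes a map if the coordinates of the map are among its results. Sizes add under composition. A definition by cases is handled by running all branches, with partial functions extended by zero, and then selecting one. Applying (QE) with one existential variable for each instruction gives:
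\begin{equation}\label{Program}
\begin{gathered}
\text{a program of size $P$ defines, on a set of complexity at most $P$,}\\
\text{a map of complexity at most }2^{(NP)^{O(1)}}.
\end{gathered}
\end{equation}

\begin{lemma}\label{Minorant}
Let $W$ be a neighbourhood of $Y\times\{0\}$ in $Y\times[0,\infty)$. An elementary operation yields a continuous function $\delta:Y\to(0,1)$ with $\{y\}\times[0,\delta(y)]\subset W$ for all $y\in Y$.
\end{lemma}

\begin{proof}
Take $\delta(y)=\frac12\min\big\{1,\dist\big((y,0),(Y\times[0,\infty))\setminus W\big)\big\}$, where the distance to the empty set is $\infty$.
\end{proof}

\subsection{Construction of Whitney stratifications}

It is convenient to treat all strata of one dimension together. A \textbf{Whitney stratification} of class $C^r$ of a set $X\subset\R^n$ is a partition into $C^r$ submanifolds $X^1,\dots,X^\ell$, called \textbf{levels}, with two properties. First, each $X^1\cup\dots\cup X^i$ is closed in $X$. Second, let $i<j$, let $x_k\in X^j$ and $y_k\in X^i$ tend to $y\in X^i$, and suppose that
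$$T_{x_k}X^j\to T,\qquad \frac{x_k-y_k}{\|x_k-y_k\|}\to v.$$
Then (a) $T\supset T_yX^i$ and (b) $v\in T$. Levels may be empty. Their connected components are the \textbf{strata}.

The next bound is essentially known; compare Rannou \cite{Rannou}.

\begin{proposition}\label{Strat}
A variety $X\subset\C^n$ defined by equations of degree at most $d$, where $n,d\ge2$, has a Whitney stratification with at most $n+1$ levels, which are smooth complex algebraic and have complexity at most $d^{n^{O(n)}}$.
\end{proposition}

\begin{proof}
The set $V_0=X$ is defined by one real equation of degree at most $2d$. Given $V_0\supset\dots\supset V_i$, consider the points near which $V_i$ is not a $C^1$ submanifold of the same dimension as $V_i$. Add the points at which (a) or (b) fails with respect to some $V_j\setminus V_{j+1}$, $j<i$. Let $V_{i+1}$ be the closure of the resulting set. This is an elementary operation.

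A complex variety is a $C^1$ submanifold exactly at its non-singular points \cite[\S2]{Milnor}. The set where Whitney's conditions fail is constructible and nowhere dense \cite{Whitney,Teissier}. So $V_{i+1}$ is algebraic and of smaller dimension than $V_i$. The levels are the sets $V_i\setminus V_{i+1}$, in reverse order.
\end{proof}

\subsection{Construction of Hardt trivializations}

We need Hardt's theorem with a bound, so we include a proof.

\begin{lemma}\label{HardtLemma}
Let $\G$ consist of at most $D$ polynomials of degree at most $D$ on $\R^m\times\R^n$. Then $\R^m$ has a partition into a small number of sets $B$ with the following property. There is a continuous map
$$B\times B\times\R^n\to\R^n,\qquad (a,b,x)\mapsto h_{a,b}(x),$$
of small complexity, such that $h_{a,a}=\id$, $h_{b,a}=h_{a,b}^{-1}$ and
$$\sign g(b,h_{a,b}(x))=\sign g(a,x)\quad\text{for all }g\in\G.$$
\end{lemma}

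\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Write $x=(x',t)$. A non-zero polynomial of degree at most $D^2$ does not vanish on the whole grid $\{0,\dots,D^2\}^{n-1}$. Partition $\R^m$ according to the degrees of the $g(a,\cdot)$, and according to the first grid point $v$ such that the leading forms of all non-zero $g(a,\cdot)$ are non-zero at $(v,1)$. There are at most $D^{N^{O(1)}}$ parts.

Work over one part. Discard the homogeneous components in $x$ that vanish identically there, and replace $x'$ by $x'+tv$; this linear change is undone at the end. Add the polynomial $t$ and all non-zero derivatives in $t$. We obtain a family $\G'$ in which each leading coefficient in $t$ depends only on $a$ and has no zero on the part.

Fix a vertical line $\{(a,x')\}\times\R$. Call the zeros of the members of $\G'$ on it its \emph{roots}. By Thom's lemma \cite[Proposition 2.5.4]{BCR}, each sign vector of $\G'$ realized on the line defines a root or an open interval. Moreover, relaxing the inequalities of any sign vector gives a connected, possibly empty, set.

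The order of two realized sign vectors along the line is determined by the vectors themselves. Indeed, take $g\in\G'$ of least degree in $t$ on which they differ. They agree on all derivatives of $g$. By Thom's lemma, $g$ is then strictly monotone between them, in the direction given by the common sign of $\partial g/\partial t$.

Project each realizable sign condition of $\G'$ along $t$, using (QE). Let $\G''$ consist of the polynomials in $(a,x')$ that occur. Apply the induction hypothesis to $\G''$, obtaining maps $h'_{a,b}$, and intersect the resulting pieces with our part. The lines over $(a,x')$ and $(b,h'_{a,b}(x'))$ then carry the same ordered list of sign vectors. Let $h_{a,b}$ map the first line to the second by matching the roots in order, affinely between consecutive roots, and by a translation on each of the two unbounded intervals.

Only continuity needs proof. Let $(a_k,b_k,x'_k)\to(a,b,x')$ in $B\times B\times\R^{n-1}$. Pass to a subsequence along which the list of sign vectors is constant. The leading coefficients do not tend to zero, so we may assume that the corresponding roots converge:
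$$\xi_j^k\to\xi_j,\qquad \eta_j^k\to\eta_j.$$
Every root on a limit line is a simple zero of some member of $\G'$, so it persists on nearby lines. Hence the $\xi_j$, and likewise the $\eta_j$, exhaust the roots on their limit line.

Let $\sigma$ be the common sign vector of $\xi_j^k$ and $\eta_j^k$. Both $\eta_j$ and the image of $\xi_j$ under $h_{a,b}$ satisfy the relaxed conditions $\sigma$. These conditions define a connected set, which is finite because $\sigma$ has a zero entry. So $h_{a,b}$ sends $\xi_j$ to $\eta_j$. It follows that the piecewise affine maps converge uniformly to the one on the limit line. This proves continuity.

Corresponding roots are characterized by equality of sign vectors, so $h$ is obtained from $h'$ and $\G'$ by an elementary operation. The recursion has depth $n$, which gives the bounds.
\end{proof}

\subsection{Connections and covering homotopies}

Let $f:X\to M$ be continuous and proper, and let $O(N)$ subsets of $X$ be marked.

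\begin{definition}
Let $p,q:Y\to M$ be continuous. A \textbf{transport} from $p$ to $q$ is a family of bijections $\Phi_y:X_{p(y)}\to X_{q(y)}$, preserving the marked subsets and their complements, such that $\Phi_y(x)$ is continuous and semialgebraic in $(y,x)$. By properness, the inverse family is a transport too. The transport has \textbf{size} at most $P$ if both families are computed by programs of size $P$.

A \textbf{connection} is a transport $\tau_{a,b}:X_a\to X_b$ with $\tau_{a,a}=\id$, where $(a,b)$ ranges over an open neighbourhood $\Omega$ of the diagonal in $M\times M$. We call $\Omega$ its \textbf{domain}.
\end{definition}

One could lift a path by cutting it into steps that lie in $\Omega$. The number of steps would then depend on the coefficients of the data. The next proof avoids this by using the connection only near the walls of a Hardt partition.

\begin{proposition}\label{Homotopy}
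Let $\tau$ be a connection of size $P$ with domain $\Omega$, and let $H:Y\times[0,1]\to M$ be continuous. Suppose that $f$, the marked sets, $\Omega$ and $H$ have complexity at most $D$. Then there is a transport
$$\Phi_{y,t}:X_{H(y,0)}\to X_{H(y,t)},\qquad \Phi_{y,0}=\id,$$
of size at most $P\cdot D^{N^{O(N)}}$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{HardtLemma} to the polynomials describing the graph of $f$ and the marked sets. For $a,b$ in one piece $B$, the map $h_{a,b}$ sends $X_a$ onto $X_b$ and preserves the marked sets. Take a cylindrical decomposition adapted to $Y\times[0,1]$ and to all the sets $H^{-1}(B)$.

Let $C$ be a cell of the induced decomposition of $Y$, and let $0=\xi_0<\dots<\xi_e=1$ be the sections over $C$. Lemma \ref{Minorant} gives a positive continuous function $\delta$ on $C$ such that
$$(H(y,s),H(y,t))\in\Omega\quad\text{whenever }|s-t|\le\delta(y).$$
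Decrease it so that $3\delta\le\xi_{j+1}-\xi_j$ for all $j$. Cut each $[\xi_j,\xi_{j+1}]$ at $\xi_j+\delta$ and $\xi_{j+1}-\delta$. This gives continuous functions $0=t_0<\dots<t_{3e}=1$ on $C$. For $y\in C$ put $\Psi_{y,0}=\id$ and
$$\Psi_{y,t}=\kappa_{H(y,t_i(y)),H(y,t)}\circ\Psi_{y,t_i(y)}\quad\text{for }t_i(y)\le t\le t_{i+1}(y).$$
Here $\kappa=\tau$ on the intervals adjacent to a section. The other intervals lie in bands, each of which $H$ maps into a single piece $B$, and on them $\kappa=h$. Thus $\Psi$ is a transport over $C\times[0,1]$.

Some coordinate projection maps $C$ homeomorphically onto an open subset of $\R^{\dim C}$. This gives a retraction $r$ of an open neighbourhood of $C$ onto $C$. Let $U$ be the set of $y\in Y$ in this neighbourhood such that $(H(r(y),t),H(y,t))\in\Omega$ for all $t$. Since $[0,1]$ is compact, $U$ is open in $Y$. It contains $C$. For $y\in U$ put
$$\Lambda_{y,t}=\tau_{H(r(y),t),H(y,t)}\circ\Psi_{r(y),t},\qquad
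\theta_{y;s,t}=\Lambda_{y,t}\circ\Lambda_{y,s}^{-1}.$$
Then $\theta_{y;s,t}:X_{H(y,s)}\to X_{H(y,t)}$ is a transport, and it is the identity when $s=t$.

Number the cells of $Y$ from $1$ to $k$, and write $U_j$ and $\theta^j$ for the objects just constructed. Define continuous functions on $Y$ by
$$g_j=\min\{1,\dist(\cdot,Y\setminus U_j)\},\qquad g=\max_jg_j>0,$$
$$v_0=0,\qquad v_j=\max\{v_{j-1},\,2g_j/g-1\}.$$
Then $v_k=1$, and $v_j=v_{j-1}$ on the open set $\{g_j<g/2\}$, which contains $Y\setminus U_j$. Hence $\theta^j_{y;\,tv_{j-1}(y),\,tv_j(y)}$ extends by the identity to a transport over $Y\times[0,1]$. Let $\Phi_{y,t}$ be the composition of these transports for $j=1,\dots,k$.

By Lemma \ref{HardtLemma} and (CD), the numbers of cells and sections are small. So $\Phi$ and its inverse are computed by a small number of calls to $\tau^{\pm1}$ and to maps of small complexity.
\end{proof}

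\section{Effective isotopy lemma for proper maps}\label{ProperSection}

Our induction removes a tube around the lowest level. To avoid boundaries and corners we double what remains. Condition (iii) below allows us to recover the two halves.

\begin{definition}
A \textbf{stratified submersion of length $\ell$} consists of the following data.
\begin{itemize}
\item[(i)] A set $X\subset\R^n$ with a Whitney stratification $X^1,\dots,X^\ell$ of class $C^{\ell+1}$.
\item[(ii)] A $C^{\ell+1}$ map $f:O\to M$ from an open neighbourhood of $X$ to a $C^{\ell+1}$ submanifold $M\subset\R^m$. It is proper on $X$ and submersive on each level.
\item[(iii)] A set $J$, possibly empty, of coordinate indices. For $j\in J$, the reflection $x_j\mapsto-x_j$ leaves $O$, $f$ and each level invariant. Moreover, the basis vector $e_j$ is tangent to each level at all its points with $x_j=0$.
\end{itemize}
The marked subsets of $X$ are the levels and the sets $\{x_j>0\}$ and $\{x_j<0\}$ for $j\in J$.
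\end{definition}

\begin{theorem}[Effective isotopy lemma for proper maps]\label{Proper}
Consider a stratified submersion with $n,m,\ell=O(N)$ whose data have complexity at most $D$. Then $f|_X$ has a connection whose size, and the complexity of whose domain, are at most $D^{N^{O(N)}}$. Consequently every homotopy in $M$ of small complexity is covered by a transport of small size, as in Proposition \ref{Homotopy}.
\end{theorem}

Before the proof we fix a notion of nearest point. Call $s\in F$ the \textbf{foot} of $x$ on a set $F$ if $s$ is a point of $F$ nearest to $2x-s$. The parallelogram law then gives
$$\|x-s'\|^2\ge\|x-s\|^2+\tfrac12\|s-s'\|^2\quad\text{for all }s'\in F.$$
So the foot is the unique point of $F$ nearest to $x$. If $F$ is a $C^2$ submanifold, the foot is a non-degenerate minimum of the squared distance. It then exists for all $x$ in a neighbourhood of $F$, and it is continuous on the interior of its domain.

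\begin{proof}[Proof of Theorem \ref{Proper}]
We use induction on $\ell$ and estimate the complexity at the end. For $\ell=0$ the set $X$ is empty. Let $\ell\ge1$ and $S=X^1$.

\smallskip
\emph{Step 1: the tube.} The map $f|_S$ is a proper $C^{\ell+1}$ submersion, so its fibres $S_a$ form a $C^{\ell+1}$ family of compact manifolds. Let $p(x,a)$ be the foot of $x$ on $S_a$, considered on the interior of its domain in $\R^n\times M$. This open set contains all $(s,a)$ with $s\in S_a$. By the implicit function theorem, $p$ is of class $C^\ell$. We have
\begin{equation}\label{Signs}
\sign p(x,a)_j=\sign x_j\quad\text{for }j\in J.
\end{equation}
Indeed, let $s=p(x,a)$ and suppose that $x_js_j\le0$. The mirror image of $s$ lies in $S_a$ and is at least as close to $x$, so $s_j=0$. By symmetry $d_sf(e_j)=0$, so $e_j\in T_sS_a$ by (iii). Since $x-s$ is normal to $S_a$, we get $x_j=0$. This proves \eqref{Signs}.

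Put
$$\pi(x)=p(x,f(x)),\qquad \rho(x)=\dist(x,S_{f(x)})\in[0,\infty].$$
Then $\pi$ is a $C^\ell$ retraction of an open set $U\supset S$ onto $S$, and $f\circ\pi=f$. The function $\rho$ is continuous on $O$ and invariant under the reflections. On $U\setminus S$ it equals $\|x-\pi(x)\|$ and is of class $C^\ell$.

\begin{claim}\label{Tube}
Elementary operations yield a continuous function $\delta:M\to(0,1)$ with the following property. If $x\in X^i$ and $0<\rho(x)\le3\delta(f(x))$, then $x\in U$ and $(\pi,\rho):X^i\cap U\to S\times\R$ is a submersion at $x$.
\end{claim}

\begin{proof}
By Lemma \ref{Minorant}, it suffices to rule out a sequence of exceptions $x_k\in X^i$ with $\rho(x_k)\to0$ and $f(x_k)$ convergent in $M$. By properness we may assume that $x_k\to s\in S$, so $x_k\in U$ for large $k$. We may also assume that $T_{x_k}X^i\to T$ and $(x_k-\pi(x_k))/\rho(x_k)\to v$. Whitney's conditions give $T_sS\subset T$ and $v\in T$.

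Since $\pi$ is $C^1$ and takes the same value at $x_k$ and $\pi(x_k)$, we have $d_s\pi(v)=0$. The differentials of $(\pi,\rho)$ at $x_k$ converge to
$$w\mapsto\big(d_s\pi(w),\ \langle v,w-d_s\pi(w)\rangle\big).$$
This map sends $w\in T_sS$ to $(w,0)$ and $v$ to $(0,1)$. So it maps $T$ onto $T_sS\times\R$, and $x_k$ is not an exception for large $k$.
\end{proof}

\emph{Step 2: two submersions of length $\ell-1$.} The first is the punctured tube
$$E=\{x\in X:0<\rho(x)<3\delta(f(x))\},$$
mapped by $(\pi,\rho)$ to $\{(s,u)\in S\times\R:0<u<3\delta(f(s))\}$. Its levels are the $X^i\cap E$ with $i\ge2$, and its index set is empty. The map is submersive on the levels by Claim \ref{Tube}. It is proper because $f|_X$ is proper and $\rho$ is continuous.

The second is the double. Let $\chi(v)=1-\max\{0,2-v\}^{\ell+1}$. This $C^\ell$ function is negative for $v<1$, has a simple zero at $1$, is positive for $v>1$, and equals $1$ on $[2,\infty]$. Put
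\begin{align*}
M'&=\{(a,u)\in M\times\R:0<u<\tfrac32\delta(a)\},\\
X'&=\{(x,u,z)\in X\times\R^2:(f(x),u)\in M',\ z^2=\chi(\rho(x)/u)\},
\end{align*}
and $f'(x,u,z)=(f(x),u)$. The map $f':X'\to M'$ is proper, and $X'$ does not meet $S\times\R^2$.

Near $X'$ the equation $z^2=\chi(\rho/u)$ is of class $C^\ell$: either $u\le\rho(x)\le2u$ and $x\in U\setminus S$, or its right side is locally constant. It defines a hypersurface transverse to the fibres of $f'$ on each $X^i\times\R^2$. This is clear where $z\ne0$. Where $z=0$ it follows from Claim \ref{Tube} and $f\circ\pi=f$. Whitney's conditions are preserved by transverse intersection. So the sets $X'\cap(X^i\times\R^2)$, $i\ge2$, form a Whitney stratification of class $C^\ell$, and $f'$ is submersive on them.

Let $J'$ consist of $J$ and the index of $z$. The equation of $X'$ is even in each of these coordinates. Its derivative in such a coordinate therefore vanishes where that coordinate does, and (iii) holds for $X'$.

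By induction, $E$ and $X'$ have connections $\tau^E$ and $\tau'$.

\smallskip
\emph{Step 3: the pieces of the connection.} Put
$$X^{\rm out}=\{x\in X:\rho(x)\ge\delta(f(x))\},\qquad L=\{x\in X:\rho(x)=\delta(f(x))\}.$$
The half $z\ge0$ of the fibre of $X'$ over $(a,\delta(a))$ is a copy of $X_a^{\rm out}$, in which $z=0$ corresponds to $L_a$. Since $\tau'$ preserves the sign of $z$, it induces a transport
$$\alpha_{a,b}:X^{\rm out}_a\to X^{\rm out}_b\quad\text{with}\quad\alpha_{a,b}(L_a)=L_b.$$

Next let $\gamma_{a,b}=p(\cdot,b)|_{S_a}$. The map $p$ is $C^1$, the fibres are compact, and $\gamma_{a,a}=\id$. So $\gamma_{a,b}:S_a\to S_b$ is a diffeomorphism for $(a,b)$ near the diagonal. Define a bijection $\beta_{a,b}:L_a\to L_b$ by
$$\beta_{a,b}(x)=\tau^E_{(s,\delta(a)),\,(\gamma_{a,b}(s),\delta(b))}(x),\qquad s=\pi(x).$$
Then $\pi\circ\beta_{a,b}=\gamma_{a,b}\circ\pi$. By properness, $\beta$ is defined near the diagonal. Both $\alpha$ and $\beta$ are the identity on the diagonal.

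Finally, apply Proposition \ref{Homotopy} to $E$, with $Y=S\times(0,1]$ and
$$H((s,u),t)=\big(s,(1-t+tu)\,\delta(f(s))\big).$$
Let $\Phi$ be the resulting transport. For $x\in L$ and $s=\pi(x)$ put
$$\Theta(x,u)=\Phi_{(s,u),1}\big(\Phi_{(s,1),1}^{-1}(x)\big).$$
Then $\Theta$ is a homeomorphism of $L\times(0,1]$ onto $\{x\in X:0<\rho(x)\le\delta(f(x))\}$, and
$$\Theta(x,1)=x,\qquad\pi(\Theta(x,u))=\pi(x),\qquad\rho(\Theta(x,u))=u\rho(x).$$
The maps $\alpha,\beta,\gamma,\Theta$ preserve the levels. They also preserve the signs of the $x_j$, $j\in J$: this holds for $\alpha$ by induction, and for the others by \eqref{Signs}.

\smallskip
\emph{Step 4: gluing.} For $u\in[0,1]$ let $c=c(a,b,u)$ be the foot on $M$ of $b+\max\{0,2u-1\}(a-b)$. Thus $c=b$ for $u\le\frac12$, and $c=a$ for $u=1$.

Let $\Omega$ be the interior of the set of pairs $(a,b)$ satisfying the following for all $u$. The segment $[a,b]$ lies in the interior of the domain of the foot on $M$, the map $\gamma_{a,c}:S_a\to S_c$ is defined and bijective, and the pairs of base points used in $\beta_{a,c}$ and $\alpha_{c,b}$ lie in the domains of $\tau^E$ and $\tau'$. Then $\Omega$ is a neighbourhood of the diagonal. For $(a,b)\in\Omega$ set
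$$\tau_{a,b}=\alpha_{a,b}\ \text{ on }X_a^{\rm out},\qquad\tau_{a,b}=\gamma_{a,b}\ \text{ on }S_a,$$
$$\tau_{a,b}(\Theta(x,u))=\Theta\big(\alpha_{c,b}(\beta_{a,c}(x)),u\big)\quad\text{for }x\in L_a,\ 0<u\le1.$$
The definitions agree at $u=1$. They give a bijection $X_a\to X_b$ which preserves the marked sets and is the identity when $a=b$.

Continuity is clear away from $S$. For $x\in X_a$ with $\rho(x)\le\delta(a)/2$ we have $c=b$, and therefore
$$\pi(\tau_{a,b}(x))=\gamma_{a,b}(\pi(x)),\qquad\rho(\tau_{a,b}(x))=\frac{\delta(b)}{\delta(a)}\rho(x).$$
These formulas give continuity along $S$. So $\tau$ is a connection.

\smallskip
\emph{Step 5: complexity.} The induction unfolds into a binary tree of depth $\ell$. Passing to a child replaces $(n,m)$ by $(n,n+1)$ or $(n+2,m+1)$, so all dimensions remain $O(N)$.

The data at a child, and the maps $p,\pi,\rho,\delta,\gamma,c,H$, come from the data at the parent by $O(1)$ elementary operations. The domain $\Omega$ at a node comes by $O(1)$ elementary operations from these objects and the two domains at its children. Its definition does not involve the values of $\tau^E$, $\tau'$ or $\Theta$. Hence all these objects, throughout the tree, have complexity at most one number $D_1=D^{N^{O(N)}}$.

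By Proposition \ref{Homotopy} and Step 4, the size of the connection at a node is at most $D_1^{N^{O(N)}}$ times the larger of the sizes at its children. The depth is $O(N)$, so the size at the root is at most $D^{N^{O(N)}}$.
\end{proof}

\section{Effective isotopy lemma for non-proper maps}\label{NonProperSection}

Let $X\subset\R^n$ be closed, with a Whitney stratification $X^1,\dots,X^\ell$ of class $C^\infty$, where $\ell\le n+1$. Let $f:\R^n\to\R^m$ be a polynomial map. For a linear map $A$, let $\nu(A)=\inf_{\|\varphi\|=1}\|A^*\varphi\|$ be the Rabier function. We follow \cite{DJ}.

\begin{definition}
Let $K_0(f|_{X^i})$ be the set of values of $f$ at the points where $f|_{X^i}$ is not a submersion. Let $K_\infty(f|_{X^i})$ be the set of limits of $f(x_k)$ along sequences $x_k\in X^i$ with $\|x_k\|\to\infty$ and $\|x_k\|\,\nu(d_{x_k}(f|_{X^i}))\to0$. Put
$$K(f)=\bigcup_i\big(K_0(f|_{X^i})\cup K_\infty(f|_{X^i})\big).$$
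\end{definition}

The set $K(f)$ is closed. Indeed, each $K_\infty(f|_{X^i})$ is closed and contains the limits of $f$ along critical points tending to infinity. By condition (a), a finite limit of critical points is critical on its own level.

\begin{theorem}[Effective isotopy lemma for non-proper maps]\label{NonProper}
Let $Y\subset\R^k$, and let $H:Y\times[0,1]\to\R^m\setminus K(f)$ be continuous and semialgebraic. Suppose that the levels, $f$ and $H$ have complexity at most $D$, and put $N=n+m+k$. Then there is a semialgebraic family of stratum-preserving homeomorphisms
$$\Phi_{y,t}:X_{H(y,0)}\to X_{H(y,t)},\qquad\Phi_{y,0}=\id,$$
such that $\Phi_{y,t}(x)$ and $\Phi_{y,t}^{-1}(x)$ are continuous in $(y,t,x)$. Both are computed by programs of size $D^{N^{O(N)}}$ and have complexity at most $2^{D^{N^{O(N)}}}$.
\end{theorem}

\begin{proof}
Put $M=\R^m\setminus K(f)$. We begin with the familiar consequence of the definition of $K_\infty$ that large spheres are transverse to the fibres.

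\begin{lemma}\label{Spheres}
Elementary operations yield a continuous function $R:M\to(1,\infty)$ such that $(f,\|\cdot\|)|_{X^i}$ is a submersion at each $x\in X^i\cap f^{-1}(M)$ with $\|x\|\ge R(f(x))$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of non-zero points of $X\cap f^{-1}(M)$ at which $(f,\|\cdot\|)$, restricted to the level of the point, is not a submersion. Suppose that a sequence in $\Sigma$ tends to infinity while its values tend to some $a\in M$. By curve selection there is a semialgebraic $C^1$ curve $x(r)$ in some $\Sigma\cap X^i$, defined for large $r$, with $\|x(r)\|=r$ and $f(x(r))\to a$.

Since $f|_{X^i}$ is a submersion at $x(r)$, there is $\varphi\in\R^m$ with $d\|\cdot\|=\langle\varphi,df\rangle$ on $T_{x(r)}X^i$. The left side has norm at most $1$ and takes the value $1$ on $x'(r)$. Hence
$$r\,\nu(d_{x(r)}(f|_{X^i}))\le\frac r{\|\varphi\|}\le r\,\|(f\circ x)'(r)\|.$$
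The right side tends to zero, by the Puiseux expansion of the bounded function $f\circ x$. So $a\in K(f)$, a contradiction.

Thus $\{(a,u):u\|x\|<1\text{ for all }x\in\Sigma\cap X_a\}$ is a neighbourhood of $M\times\{0\}$ in $M\times[0,\infty)$. Take $R=1/\delta$, with $\delta$ from Lemma \ref{Minorant}.
\end{proof}

Let $M'=\{(a,u)\in M\times\R:u>R(a)\}$, and put
\begin{align*}
E&=\{x\in X:(f(x),\|x\|)\in M'\},\\
X'&=\{(x,u,z)\in X\times\R^2:(f(x),u)\in M',\ \|x\|^2+z^2=u^2\}.
\end{align*}
Map these sets to $M'$ by $(f(x),\|x\|)$ and $(f(x),u)$ respectively. Both maps are proper because $X$ is closed. By Lemma \ref{Spheres}, and the transversality argument in Step 2 above, both are stratified submersions. The index set is empty for $E$ and consists of the index of $z$ for $X'$.

Let $L=\{x\in X\cap f^{-1}(M):\|x\|=2R(f(x))\}$. Apply Theorem \ref{Proper} to $X'$ and the homotopy $(H,2R\circ H)$, and restrict to $z\ge0$. This defines $\Phi_{y,t}$ on the part $\|x\|\le2R(f(x))$ of the fibres. It preserves $L$ and the levels.

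Apply Theorem \ref{Proper} also to $E$ and the homotopy
$$((a,u),t)\mapsto\big(a,2(1-t+tu)R(a)\big),\qquad(a,u)\in M\times[1,\infty).$$
Normalize at $u=1$ as in Step 3 above. We obtain a level-preserving homeomorphism $\Theta$ of $L\times[1,\infty)$ onto $\{x\in E:\|x\|\ge2R(f(x))\}$, with
$$\Theta(x,1)=x,\qquad f(\Theta(x,u))=f(x),\qquad\|\Theta(x,u)\|=u\|x\|.$$
Extend $\Phi$ by $\Phi_{y,t}(\Theta(x,u))=\Theta(\Phi_{y,t}(x),u)$.

The two definitions are made on closed sets and agree on $L$. So $\Phi$ is continuous, and the same argument applies to its inverse. The path $t\mapsto\Phi_{y,t}(x)$ starts at $x$ and stays in one level, hence in one stratum. All the maps used have programs of small size, and \eqref{Program} gives the last bound.
\end{proof}

\begin{corollary}\label{Complex}
Let $X\subset\C^n$ be defined by equations of degree at most $d$, and let $f:X\to\C^m$ be given by polynomials of degree at most $d$, where $n,d\ge2$ and $m\le n$. Stratify $X$ as in Proposition \ref{Strat}.
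\begin{itemize}
\item[(i)] For every box $B\subset\C^m\setminus K(f)$ and every $a\in B$, there is a stratum-preserving semialgebraic trivialization $B\times X_a\to f^{-1}(B)$.
\item[(ii)] For all $a,b\in\C^m\setminus K(f)$, there is a stratum-preserving semialgebraic homeomorphism $X_a\to X_b$.
\end{itemize}
These maps and their inverses are computed by programs of size $d^{n^{O(n)}}$, and have complexity at most $2^{d^{n^{O(n)}}}$.
\end{corollary}

\begin{proof}
Use Theorem \ref{NonProper} with $N=O(n)$ and $D=d^{n^{O(n)}}$. For (i), take $Y=B$ and $H(y,t)=a+t(y-a)$, and restrict to $t=1$.

For (ii), recall that $K(f)$ lies in a proper algebraic subset of $\C^m$ \cite{JK,DJ}. The real cones over $K(f)$ with vertices $a$ and $b$ therefore have dimension less than $2m$. So $a$ and $b$ are joined outside $K(f)$ by a path made of two segments, which we take as $H$.
\end{proof}

\begin{remark}
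Every step of the construction is a quantifier elimination or a cylindrical decomposition. For data with rational coefficients, the proofs thus form an algorithm that outputs the trivialization.
\end{remark}

\section{Complexity of homeomorphisms between general fibres}\label{LowerSection}

\begin{theorem}\label{Lower}
There are absolute constants $c>0$ and $n_0$ with the following property. For all $n\ge n_0$ and $d\ge4$ there are a pure-dimensional variety $X\subset\C^n$, defined by integer polynomials of degree at most $d$, and a coordinate function $f:X\to\C$ such that the following holds. For every finite set $K\subset\C$ there are $a,b\in\C\setminus K$ for which every semialgebraic homeomorphism $X_a\to X_b$ has complexity at least
$$2^{d^{2^{cn}}}.$$
\end{theorem}

If $K\supset K(f)$, such homeomorphisms exist by Corollary \ref{Complex}. The theorem applies to all of them, whether or not they preserve strata or come from an isotopy.

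\subsection{A Latt\`es map}

Let $\phi(x)=(1-2/x)^2$. Its critical points are $2$ and $0$, and $2\mapsto0\mapsto\infty\mapsto1\mapsto1$. For $q\ge2$ let $\lambda=\phi^{\circ q}$ be the $q$-th iterate, and put
$$Q=\C\setminus\{0,1\},\qquad\widetilde Q=\lambda^{-1}(Q)\subset Q.$$
Then $\lambda:\widetilde Q\to Q$ is an unramified covering. For $a\in\widetilde Q$ write $\Gamma_a=\lambda_*\pi_1(\widetilde Q,a)$.

\begin{lemma}\label{Far}
There is an absolute constant $c_1>0$ such that the following holds for all large $q$ and all $v\in[\frac13,\frac23]$. There are $a,b\in\lambda^{-1}(v)$ such that every loop in $Q$, based at $v$, whose class conjugates $\Gamma_a$ onto $\Gamma_b$ or onto $\Gamma_{\bar b}$ has hyperbolic length at least $c_12^{q/2}$. Here $\bar b$ is the complex conjugate of $b$.
\end{lemma}

\begin{proof}
Consider the length element $\mu=|x|^{-1/2}|x-1|^{-3/4}|dx|$. From
$$\phi'(x)=\frac{4(x-2)}{x^3},\qquad\phi(x)-1=-\frac{4(x-1)}{x^2},$$
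we get $\phi^*\mu=\sqrt2\,\mu$, and so $\lambda^*\mu=2^{q/2}\mu$. In a local coordinate $w$ at $0$, $1$ or $\infty$, the density of $\mu$ is $O(|w|^{-3/4})$. The hyperbolic density of $Q$ there is comparable to $1/(|w|\log(1/|w|))$. Hence $\mu$ is at most a constant times the hyperbolic metric of $Q$.

We have $\lambda(1)=\lambda(0)=1$. Lift the segment from $1$ to $v$ to a path starting at $1$, and to a path starting at $0$. Let $a$ and $b$ be the end points. Both lifts have $\mu$-length $O(2^{-q/2})$. For large $q$ it follows that $|a-1|<\frac14$ and $|b|<\frac14$.

The map $\iota(x)=x/(x-1)$ satisfies $\phi\circ\iota=\phi$, so it is a deck transformation of $\lambda$. It is the only non-trivial one. Indeed, $\phi^{-1}\{1,\infty\}=\{1,\infty,0\}$ and $0$ is critical, so the only unramified points of $\lambda^{-1}(1)$ are $1$ and $\infty$. Deck transformations extend to the Riemann sphere and act freely on these two points.

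Now take a loop as in the statement, and orient it suitably. Its lift starting at $a$ ends at the image of $b$ or $\bar b$ under a deck transformation. That point lies in the disc $|x|<\frac13$. So the lift crosses the annulus $\frac13\le|x|\le\frac34$, and its $\mu$-length is at least an absolute positive constant. The $\mu$-length of the loop is $2^{q/2}$ times that of the lift, and the lemma follows.
\end{proof}

\subsection{Construction of the variety}

Let $r\ge1$ be the largest integer with $2^r+2\le d$, so that $2^r\ge d^{1/3}$. Let $k$ be a large integer, and put $q=r2^{k-2}$ and $\lambda=\phi^{\circ q}$. We encode the graph of $\lambda$ in the topology of a variety in $O(k)$ variables.

Let $A=(\C^4)^{k+1}$, with blocks of coordinates $w_j=(s_j,x_j,y_j,z_j)$ for $0\le j\le k$. Where $s_j\ne0$, write
$$\tilde w_j=(\tilde x_j,\tilde y_j,\tilde z_j)=(x_j,y_j,z_j)/s_j.$$
Let $t$ be one more variable. Let $g_1,\dots,g_p$, with $p=13k+10$, be the following polynomials:
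\begin{itemize}
\item[(1)] the coordinates of $A$, and $s_k-1$, $z_{k-1}-s_{k-1}$, $z_k-s_k$;
\item[(2)] the quadrics $u_js_{j+1}-u'_{j+1}s_j$ for $0\le j<k$, where $u$ and $u'$ are any of the letters $x,y,z$, and the quadric $z_{k-2}z_{k-1}-s_{k-2}s_{k-1}$;
\item[(3)] the irreducible homogeneous equation in $(s_0,x_0,z_0)$ of the curve $\tilde z_0=\phi^{\circ r}(\tilde x_0)$, which has degree at most $2^r+1$;
\item[(4)] $g_p=x_k-t$.
\end{itemize}
For fixed $t\ne0$ they define distinct irreducible hypersurfaces $Z_1,\dots,Z_p$ of $A$. Only $Z_p$ depends on $t$.

To make these hypersurfaces recognizable, we attach $i$ extra components along $Z_i$. Define $X\subset\C\times A\times\C^p\times\C^p$, with coordinates $(t,w,\xi,\eta)$, by the equations
$$\xi_ig_i=0,\qquad\xi_i\xi_j=\eta_i\eta_j=\xi_i\eta_j=0\ \ (i<j),\qquad\sum_i\xi_i=\sum_j\eta_j.$$
They have degree at most $d$, and there are $30k+25$ variables. Let $f=t$. Let $\ell_{ij}\subset\C^p\times\C^p$ be the line spanned by $(e_i,e_j)$, and identify $A$ with $A\times\{0\}$. Then
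$$X_t=A\ \cup\bigcup_{1\le j\le i\le p}Z_i\times\ell_{ij}.$$
Both $X$ and its fibres have pure dimension.

\begin{lemma}\label{Components}
Let $a,b\ne0$. Every semialgebraic homeomorphism $h:X_a\to X_b$ maps each of $A,Z_1,\dots,Z_{p-1}$ onto itself. It maps the hyperplane $\{x_k=a\}$ of $A$ onto $\{x_k=b\}$.
\end{lemma}

\begin{proof}
The set $\sing(X_a)\cup h^{-1}(\sing(X_b))$ is closed, semialgebraic and of real codimension at least two in $X_a$. Removing it does not disconnect the regular part of any irreducible component. So the closures of the connected components of its complement are the irreducible components of $X_a$. The same holds for its image in $X_b$. Hence $h$ maps irreducible components onto irreducible components; compare \cite[Lemma A.8]{GL}.

Call two components neighbours if they meet in complex codimension one. This relation is preserved by $h$. Distinct components $Z_i\times\ell_{ij}$ and $Z_{i'}\times\ell_{i'j'}$ meet in $Z_i\cap Z_{i'}$, so they are neighbours exactly when $i=i'$. Therefore $Z_i\times\ell_{ij}$ has exactly $i$ neighbours, counting $A$, while $A$ has $p(p+1)/2>p$ neighbours. So $h$ preserves $A$ and the index $i$. Since $Z_i=A\cap(Z_i\times\ell_{ij})$, the lemma follows.
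\end{proof}

Call a subset of $A$ \textbf{admissible} if it is obtained from $Z_1,\dots,Z_{p-1}$ by Boolean operations and closures. Every $h$ as in Lemma \ref{Components} preserves every admissible set. One such set is the plane
$$\Pi=\{w_0=\dots=w_{k-1}=0,\ s_k=1,\ y_k=0\},$$
on which we use the coordinates $(x,z)=(x_k,z_k)$.

\begin{lemma}\label{Admissible}
The following subsets of $\Pi$ are admissible: the lines $z=0$ and $z=1$, the graph $z=\lambda(x)$, and the union of vertical lines $\{\lambda(x)\in\{0,1,\infty\}\}$.
\end{lemma}

\begin{proof}
The lines $z=0$ and $z=1$ come from (1). The sets
$$U_j=\{w_0=\dots=w_{j-1}=0,\ s_j\cdots s_k\ne0\}$$
are admissible. Say that $R\subset\C^3$ is \emph{visible at stage $j$} if $\{w\in U_j:\tilde w_j\in R\}$ is admissible.

Let $R$ be visible at stage $j<k$. Let $C\subset\C^3\times\C^3$ be a relation between $\tilde w_j$ and $\tilde w_{j+1}$ given by some of the equations (2). Write $C(R)$ for the set of points related to some point of $R$. Then $\overline{C(R)}$ is visible at stage $j+1$, because
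$$U_{j+1}\cap\overline{\{w\in U_j:\tilde w_j\in R,\ (\tilde w_j,\tilde w_{j+1})\in C\}}
=\{w\in U_{j+1}:\tilde w_{j+1}\in\overline{C(R)}\}.$$
The inclusion $\subset$ follows from the continuity of $\tilde w_{j+1}$. For the other inclusion, multiply the block $w_j$ by a scalar tending to zero, which does not change $\tilde w_j$.

We show by induction that for $0\le j\le k-2$ some set $R_j$, visible at stage $j$, projects onto a dense subset of the graph of $\psi=\phi^{\circ r2^j}$ in the $(x,z)$-plane. For $j=0$ use (3). Given $R_j$, apply the two relations
$$(\tilde x_j,\tilde z_j)=(\tilde x_{j+1},\tilde y_{j+1})\quad\text{and}\quad(\tilde x_j,\tilde z_j)=(\tilde y_{j+1},\tilde z_{j+1}).$$
They make $\{y=\psi(x)\}$ and $\{z=\psi(y)\}$ visible at stage $j+1$. The intersection $R_{j+1}$ of these two sets projects onto a dense subset of the graph of $\psi\circ\psi$.

For $j=k-2$ we have $\psi=\lambda$. Use $\tilde x_{k-2}=\tilde x_{k-1}$ together with either $\tilde z_{k-2}=\tilde z_{k-1}$ or $\tilde z_{k-2}\tilde z_{k-1}=1$. This makes $\{z=\lambda(x)\}$ and $\{z=(1/\lambda)(x)\}$ visible at stage $k-1$. Copying the first set to stage $k$ gives the graph.

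Finally, intersect the first set with $z=0$ and with $z=1$, and the second set with $z=0$. Applying the relation $\tilde x_{k-1}=\tilde x_k$ to these three sets gives the vertical lines.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem \ref{Lower}]
Take the largest $k$ with $30k+25\le n$, and embed the variety $X$ above in a coordinate subspace of $\C^n$. If $n_0$ is large, then so is $q$. Choose $v\in[\frac13,\frac23]\setminus\lambda(K)$, and take $a,b$ from Lemma \ref{Far}. These points are non-zero and lie outside $K$. Let $h:X_a\to X_b$ be a semialgebraic homeomorphism of complexity at most $D$.

Put $F=Q\setminus\{v\}$ and $\Gamma=\pi_1(Q,v)$. We use two classical facts about the four-punctured sphere; for their topological parts see \cite[Sections 2.2, 4.2 and 8.2]{FM}.

\begin{itemize}
\item[(M1)] Consider the bundle over $Q$ with fibre $Q\setminus\{u\}$ over $u$. Its monodromy identifies $\Gamma$ with the group of isotopy classes of orientation-preserving homeomorphisms of $\C$ that fix $0$, $v$ and $1$. This group embeds in $\operatorname{Out}\pi_1(F)$.
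\item[(M2)] A class $\gamma\in\Gamma$ lifts to the elliptic curve $y^2=z(z-v)(z-1)$. It acts on the first homology by a matrix $\pm M_\gamma\in\mathrm{SL}_2(\Z)$, in the basis formed by the preimages of $I_1=[0,v]$ and $I_2=[v,1]$. The period map identifies the universal cover of $Q$ with the upper half-plane, equivariantly for these matrices.
\end{itemize}
For $v\in[\frac13,\frac23]$ the period stays in a compact set. The hyperbolic distance from $i$ to $M\cdot i$ is at most $2\log\|M\|+O(1)$, where $\|M\|$ is the largest absolute value of an entry of $M$. So by (M2),
\begin{equation}\label{Length}
\gamma\text{ is represented by a loop of hyperbolic length at most }2\log\|M_\gamma\|+O(1).
\end{equation}

By Lemmas \ref{Components} and \ref{Admissible}, $h$ preserves the surface
$$W=\{(x,z)\in\Pi:x\in\widetilde Q,\ z\notin\{0,1,\lambda(x)\}\}.$$
Moreover $h(a,z)=(b,g(z))$ on $\Pi$, where $g$ is a homeomorphism of $\C$ fixing $0$, $v$ and $1$. If $g$ reverses orientation, compose $h|_\Pi$ with complex conjugation. This preserves $W$ and replaces $b$ by $\bar b$ and $g$ by $\bar g$. It does not change the sets $I_i\cap g^{-1}(I_j)$. So we may assume that $g$ defines a class $\gamma\in\Gamma$.

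The projection $W\to\widetilde Q$ is the pull-back by $\lambda$ of the bundle in (M1). As $\widetilde Q$ is aspherical, $\pi_1(\{a\}\times F)$ is a normal subgroup of $\pi_1(W)$. The conjugation action on this subgroup has image $\Gamma_a$ in $\operatorname{Out}\pi_1(F)$. The same holds over $b$ and $\bar b$. The homeomorphism $h|_W$ intertwines these actions, so $\gamma\Gamma_a\gamma^{-1}$ equals $\Gamma_b$ or $\Gamma_{\bar b}$. Lemma \ref{Far} and \eqref{Length} now give
\begin{equation}\label{Norm}
\log\|M_\gamma\|\ge c_22^{q/2}
\end{equation}
for an absolute constant $c_2>0$.

Up to sign, the entries of $M_\gamma$ are the algebraic intersection numbers of the preimages of $g(I_i)$ and $I_j$ on the elliptic curve. These preimages are semialgebraic simple closed curves. Each connected component of their intersection contributes $0$ or $\pm1$, and at most two components lie over each component of $g(I_i)\cap I_j$. Hence one of the sets $I_i\cap g^{-1}(I_j)$ has at least $\|M_\gamma\|/2$ connected components.

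This set is homeomorphic to the intersection of the graph of $h$ with a product of two segments in $\R^{4n}$. By (CC) it has at most $(D+n)^{O(n)}$ components. Together with \eqref{Norm}, this yields
$$\log(D+n)\ \ge\ \frac{c_3}{n}\,2^{q/2}\ \ge\ \frac{c_3}{n}\,d^{\,2^{k-3}/3}$$
for an absolute constant $c_3>0$. Since $k\ge(n-54)/30$, the theorem follows, for instance with $c=1/31$ and $n_0$ large enough.
\end{proof}

\begin{corollary}\label{Sharp}
There is an absolute constant $c'>0$ such that the following holds for all large $n$. Let $f:X\to\C$ be as in Theorem \ref{Lower}, and let $K\subset\C$ be finite. Then there is an open box $B\subset\C\setminus K$ over which every semialgebraic trivialization of $f$ has complexity at least $2^{d^{2^{c'n}}}$. Every program computing such a trivialization has size at least $d^{2^{c'n}}$.
\end{corollary}

\begin{proof}
Take $a$ and $b$ from Theorem \ref{Lower}. They are joined in $\C\setminus K$ by at most four horizontal or vertical segments, each of which lies in an open box disjoint from $K$. If all these boxes had trivializations of complexity at most $D$, an elementary operation would give a homeomorphism $X_a\to X_b$ of complexity at most $D^{n^{O(1)}}$. The first assertion follows. The second follows from the first and \eqref{Program}, after decreasing $c'$.
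\end{proof}

\end{document}
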